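\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
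\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\let\ol\overline
\let\lbb\llbracket
\let\rbb\rrbracket
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\uRep}{\underline{Rep}}
\DeclareMathOperator{\uPerm}{\underline{Perm}}

\title{Classical interpolation categories via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden classified the measures on the infinite classical groups over a finite field, and proved that the resulting tensor categories are the ones obtained from ultraproducts of finite classical groups. We give a short proof of their theorem that treats the four families together. The comparison follows from the fact that each element of a finite classical group is inverted by an anti-isometry, which replaces the character theory of the original proof. The classification follows from a computation with Gauss sums, which replaces the enumeration of embeddings.
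\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representation categories of the finite classical groups can be interpolated by taking an ultraproduct, following Deligne \cite{Deligne}, or by choosing a measure on an infinite classical group, following Harman and Snowden \cite{repst}. In \cite{classical}, Harman and Snowden classified these measures and proved that the two constructions agree. This paper gives a simpler proof of their theorem.

\subsection{Interpolation categories} \label{ss:intro-interp}

Let $\bF$ be a field with $q$ elements and characteristic $p$. Fix one of the types $\GL$, $\Sp$, $\bU$, $\bO$, with $q$ odd in type $\bO$. Let $E_n$, for $n \in \bN$, be finite non-degenerate spaces of this type whose dimensions tend to infinity, and put $H_n=\Aut(E_n)$. (In type $\GL$, such a space is $W \oplus W^*$ and its group is $\GL(W)$; see \S \ref{ss:setup}.)

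Choose fields $k_n$ and a non-principal ultrafilter on $\bN$ such that the ultraproduct $k$ of the $k_n$ has characteristic~0. The $k_n$ themselves may have positive characteristic, which is the source of the difficulty. The permutation modules $k_n[E_n]$ define an object in the ultraproduct of the categories $\Rep_{k_n}(H_n)$. The \defn{interpolation category} $\cT$ consists of the subquotients of finite sums of tensor powers of this object.

We attach an integer $t(E)$ to each finite non-degenerate space $E$ as follows, where $\chi$ is the quadratic character of $\bF$. The last column is the value $c$ of $t$ on the hyperbolic plane.
\begin{displaymath}
\begin{array}{l|l|l|l}
\text{type} & \Aut(E) & t(E) & c \\ \hline
\GL & \GL_m(\bF) & q^m & q \\
\Sp & \Sp_{2m}(\bF) & q^{2m} & q^2 \\
\bU & \bU_m(\bF) & (-q)^m & q^2 \\
\bO & \bO(E),\ \dim E \in \{2m, 2m+1\} & \chi((-1)^m \disc E) \, q^m & q
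\end{array}
\end{displaymath}
The \defn{parameter} of $\cT$ is the element $(t(E_n))_n$ of $k$. It is non-zero, since $q \ne 0$ in almost all $k_n$. In type $\bO$, the \defn{parity} of $\cT$ is the parity of $\dim E_n$ for almost all $n$.

\subsection{Oligomorphic theory}

Let $\bV$ be the orthogonal sum of countably many hyperbolic planes, and let $G$ be its isometry group. A measure on $G$ with values in a field $k$ is a homomorphism $\mu \colon \Theta(G) \to k$, for a certain ring $\Theta(G)$. It gives rise to a tensor category $\uPerm_k(G, \mu)$. If $\mu$ is quasi-regular and satisfies a trace condition (Nil) then this category has an abelian envelope $\uRep_k(G, \mu)$. These notions are recalled in \S \ref{s:oligo}.

\subsection{Results}

The following theorem collects the main results of \cite{classical}. We call $t$ \defn{singular} if $t=0$ or $t=t(E)$ for some finite non-degenerate space $E$. In type $\bO$ this is relative to a parity, which $\dim E$ is required to have.

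\begin{theorem}[Harman--Snowden] \label{mainthm}
We have the following:
\begin{enumerate}
\item The ring $\Theta(G) \otimes \bQ$ is a polynomial ring $\bQ[\gamma]$ in types $\GL$, $\Sp$, and $\bU$, and is $\bQ[u,u']/(uu')$ in type $\bO$. Thus the measures valued in a field of characteristic~0 form a one-parameter family $\mu_t$, except that in type $\bO$ there are two families, even and odd.
\item The measure $\mu_t$ is regular if and only if $t$ is non-singular, and quasi-regular if and only if $t \ne 0$. It satisfies {\rm (Nil)} if $t \ne 0$.
\item If $\cT$ has parameter $t$ then there is an equivalence of tensor categories
\begin{displaymath}
\Phi \colon \uRep_k(G, \mu_t) \to \cT,
\end{displaymath}
where in type $\bO$ the measure has the parity of $\cT$. Every non-zero $t$ occurs as a parameter (with either parity), up to an isomorphism of the field $\bQ(t)$.
\item The category $\cT$ is pre-Tannakian with enough projectives. It is semi-simple if and only if its parameter is non-singular.
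\end{enumerate}
\end{theorem}

By (c), if $\cT$ and $\cT'$ have the same type and parity then any isomorphism $k \to k'$ matching their parameters induces an equivalence $k' \otimes_k \cT \cong \cT'$. We also determine the Burnside ring of $G$ (Proposition~\ref{prop:burnside}). Together, these statements cover the two conjectures and four problems of \cite[\S 1]{classical}. The proof has three ingredients.

\textit{(a) Duality.} The group $H_n$ has an automorphism that sends each element to a conjugate of its inverse. This gives a duality on $\Rep_{k_n}(H_n)$ that fixes every simple module, and also fixes $M=k_n[E_n^d]$. Each simple submodule of $M$ is therefore the image of an endomorphism of $M$. If the orbits on $E_n^{2d}$ have non-zero size in $k_n$ then one trace computation shows that this image is a summand, and so $M$ is semi-simple (Theorem~\ref{thm:ss}).

\textit{(b) Comparison.} The orbit sizes in (a) are values of the measure, so $\cT$ is semi-simple at non-singular parameters. At a singular parameter, the same argument applies to the stabilizer of a few hyperbolic planes. Inducing from this stabilizer shows that every object of $\cT$ is a quotient of a permutation module, which makes $\Phi$ an equivalence (Theorem~\ref{thm:compare}).

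\textit{(c) Gauss sums.} The Fourier transform on the space of Gram matrices turns the natural basis of the Burnside ring into a basis of Gauss sums. These multiply in the same way that forms add, so the classification of forms is a presentation of the ring. Orthogonality of additive characters then gives the remaining relations in $\Theta(G)$.

\subsection{Further comments}

We indicate how the argument differs from the original.

\textit{(a) What is avoided.} The proof in \cite{classical} develops smooth group algebras, Farahat--Higman algebras, and central characters for oligomorphic groups. It classifies the simple objects in type $\GL$, shows by induction on level that their characters are independent, first for transcendental and then for algebraic parameters, and treats the other types by reduction to $\GL$. We need none of this, and we do not reprove those auxiliary results. We also avoid the recurrences that count embeddings in each type, and Laxton's theorem on linear recurrences.

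\textit{(b) What is assumed.} Beyond textbook algebra, we use only the general theory of \cite{repst}, on which \cite{classical} also rests. Its construction of abelian envelopes (Theorem~\ref{thm:abenv}) serves to define the source of $\Phi$ and to extend a functor to it. Parts (a), (b), and (d) of Theorem~\ref{mainthm} do not depend on that construction. No result proved in \cite{classical} is assumed.

\subsection{Related work}

The sources of the ideas used here are as follows.
\begin{itemize}
\item The only earlier proof of Theorem~\ref{mainthm} that we know is the one in \cite{classical}. The framework of \S \ref{ss:ultra}, the use of induction at singular parameters, the use of presentations to recognize $\Phi$ as an equivalence, and the deduction of (Nil) from ultraproducts all come from that paper. It credits Deligne with the discovery of the two orthogonal families.
\item Interpolation categories go back to Deligne \cite{Deligne} and Knop \cite{Knop}, and Harman \cite{Harman} studied ultraproducts in varying characteristic. For recent work on the categories considered here, see \cite{EAH, ES}.
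\item Proposition~\ref{prop:mvw} is due to Wonenburger \cite{Wonenburger} and M\oe glin--Vign\'eras--Waldspurger \cite[Ch.~4, Proposition~I.2]{MVW}; see also Roche--Vinroot \cite{RV}. Its use to identify dual representations is standard. We include a proof, along the usual lines, that is valid in every characteristic.
\item Passing from submodules to quotients by a duality that fixes simples is a familiar device in highest weight theory. The non-degeneracy of the trace pairing for a regular measure is used in \cite[\S 7]{repst} to show that endomorphism algebras are semi-simple. Our main observation is that these two facts together make the modules themselves semi-simple.
\item Proposition~\ref{prop:trans} is a case of weak elimination of imaginaries (see \cite{CH}), and we prove it by the usual amalgamation argument. The multiplicativity of Gauss sums in the form is classical \cite{Weil}. Our generators for the Burnside ring essentially appear in \cite{classical} as eigenvectors of restriction, and the integral $I$ in Theorem~\ref{thm:measure} underlies the Fourier inversion of \cite[\S 3.6]{classical}. The congruence argument in Proposition~\ref{prop:realize} goes back to P\'olya \cite{Polya}.
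\end{itemize}

\subsection{Outline}

Part~\ref{part:th} is general: \S \ref{s:oligo} recalls the oligomorphic theory, and \S \ref{s:ultra} proves criteria for semi-simplicity and for comparison. Part~\ref{part:ex} treats the classical groups: \S \ref{s:comb} proves Theorem~\ref{mainthm}(a,b), and \S \ref{s:rep} proves Theorem~\ref{mainthm}(c,d).

\subsection{Notation}

The following notation is used throughout.
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[ $\HH$ ] The hyperbolic plane (\S \ref{ss:setup})
\item[ $G(A)$ ] The pointwise stabilizer of $A$ in $G$
\item[ $X(A)$ ] The set of embeddings of $A$ into $\bV$ (\S \ref{ss:setup})
\item[ $\cC(X)$ ] The object of $\uPerm$ attached to a $G$-set $X$ (\S \ref{ss:tencat})
\item[ $\cP(X)$ ] The object of $\cT$ attached to a $G$-set $X$ (\S \ref{ss:ultra})
\end{description}

\part{Theory} \label{part:th}

\section{Oligomorphic groups and tensor categories} \label{s:oligo}

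\subsection{Measures} \label{ss:meas}

Let $G$ be an oligomorphic group of permutations of a countable set. A subgroup is \defn{open} if it contains $G(A)$ for some finite $A$. By a \defn{$G$-set} we mean one with open stabilizers and finitely many orbits. A \defn{$\hat{G}$-set} is a $U$-set for some open subgroup $U$, which we are free to shrink. Transitive sets are non-empty.

A \defn{measure} $\mu$ assigns to each $\hat{G}$-set an element of a commutative ring. It must be additive, invariant under isomorphism and conjugation, equal to~1 on a point, and satisfy $\mu(Y)=\mu(F) \mu(X)$ whenever $Y \to X$ is a map of transitive $U$-sets with fiber $F$. The universal measure $X \mapsto [X]$ takes values in the ring $\Theta(G)$. A function invariant under an open subgroup can be integrated against a measure, and Fubini's theorem holds \cite[\S 4]{repst}.

Equivalently \cite[\S 3.6]{repst}, a measure assigns a value $\mu(f)$, the measure of a fiber, to each map $f$ of transitive $G$-sets. In this form the axioms say that $\mu$ is~1 on isomorphisms, is multiplicative under composition, and is unchanged by base change along a map of transitive $G$-sets (summing over the orbits of the fiber product).

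A measure valued in a field is \defn{regular} if it is non-zero on every transitive $G$-set, and \defn{quasi-regular} if its restriction to some open subgroup is regular. Regularity passes to open subgroups.

\subsection{Tensor categories} \label{ss:tencat}

Tensor categories and functors are linear and symmetric monoidal. A tensor category over $k$ is \defn{pre-Tannakian} if it is abelian and rigid, $\End(\bone)=k$, objects have finite length, and $\Hom$ spaces have finite dimension.

Let $\mu$ be a measure valued in a field $k$. The rigid tensor category $\uPerm_k(G, \mu)$ has a self-dual object $\cC(X)$ for each $G$-set $X$. The morphisms $\cC(X) \to \cC(Y)$ are the $G$-invariant functions $Y \times X \to k$, regarded as matrices. Products and traces of matrices are given by the usual formulas with integrals in place of sums, and the tensor product is the Kronecker product. We say that $\mu$ satisfies (Nil) if every nilpotent endomorphism in this category has trace~0.

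Let $\uRep_k(G, \mu)$ be the category of finite length smooth modules for the completed group algebra of \cite[Part~III]{repst}. We need only the following facts about it.

\begin{theorem} \label{thm:abenv}
Let $\mu$ be a quasi-regular measure satisfying {\rm (Nil)}. Then $\uRep_k(G, \mu)$ is pre-Tannakian, it contains $\uPerm_k(G, \mu)$ as a full tensor subcategory, and each of its objects is a quotient of some $\cC(X)$. Every faithful tensor functor from $\uPerm_k(G, \mu)$ to a pre-Tannakian category extends to an exact tensor functor on $\uRep_k(G, \mu)$.
\end{theorem}

\begin{proof}
This is \cite[Proposition~11.11, Theorems~13.2 and~13.13]{repst}. The hypothesis there is a condition (P) whose role is to guarantee (Nil); the formulation above is the one used in \cite[\S 3.4]{classical} and \cite[\S 3.4]{ES}.
\end{proof}

\section{Duality and ultraproducts} \label{s:ultra}

\subsection{Semi-simplicity}

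The following observation is the heart of the proof.

\begin{proposition} \label{prop:ss}
Let $H$ be a finite group acting on a finite set $X$, and let $k$ be any field. Suppose that the following conditions hold:
\begin{enumerate}
\item There are an automorphism $\theta$ of $H$ and a bijection $\sigma \colon X \to X$ such that $\theta(g)$ is conjugate to $g^{-1}$ and $\sigma(gx)=\theta(g) \sigma(x)$, for all $g \in H$ and $x \in X$.
\item The cardinality of each $H$-orbit on $X \times X$ is non-zero in $k$.
\end{enumerate}
Then $M=k[X]$ is a semi-simple $H$-module.
\end{proposition}

\begin{proof}
Semi-simplicity descends along field extensions, so we may assume that $k$ is algebraically closed. Let $N^{\dag}$ denote the dual of a module $N$, twisted by $\theta$. Since $\theta(g)^{-1}$ is conjugate to $g$, the modules $N$ and $N^{\dag}$ have the same trace function. A simple module is determined by its trace function, in any characteristic, and so $L^{\dag} \cong L$ when $L$ is simple. We also have $M^{\dag} \cong M$, using $\sigma$ and the self-duality of $M$.

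Let $L$ be a simple submodule of $M$. Applying $\dag$ to the inclusion gives a surjection $M \to L$, and hence an endomorphism $f$ of $M$ with image $L$. The matrix of $f$ takes a non-zero value $\alpha$ on some orbit $O \subset X \times X$. Let $h$ be the endomorphism whose matrix is the indicator function of the transpose of $O$. Since $fh$ maps $M$ into $L$, we have
\begin{displaymath}
\tr(fh \vert_L) = \tr(fh) = \alpha \cdot \# O \ne 0.
\end{displaymath}
Thus $fh \vert_L$ is an automorphism of $L$ by Schur's lemma, and $M=L \oplus \ker(fh)$. Since every simple submodule of $M$ is a summand, we can split them off one at a time, and so $M$ is semi-simple.
\end{proof}

\subsection{Ultraproduct categories} \label{ss:ultra}

Let $G$ be as in \S \ref{ss:meas}. For our purposes, a \defn{smooth approximation} of $G$ is a sequence of finite groups $H_n$ together with functors $X \mapsto X_n$ from $G$-sets to finite $H_n$-sets. We require that the functors preserve finite disjoint unions and finite limits, and that if $X$ is transitive then so is $X_n$ for $n \gg 0$. It follows that, for any $G$-set $X$, the orbits on $X$ correspond bijectively to those on $X_n$ for $n \gg 0$.

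Fix a smooth approximation, fields $k_n$, and a non-principal ultrafilter on $\bN$, and let $k$ be the ultraproduct of the $k_n$. ``Almost all'' refers to this ultrafilter. For a map $f \colon Y \to X$ of transitive $G$-sets, let $\mu(f) \in k$ be the sequence of fiber sizes of the maps $Y_n \to X_n$. Each instance of the axioms in \S \ref{ss:meas} holds for fiber sizes when $n \gg 0$, so $\mu$ is a measure. We call it the \defn{ultraproduct measure}. It satisfies $\mu(X)=(\# X_n)_n$.

An object of the ultraproduct of the categories $\Rep_{k_n}(H_n)$ is a sequence $M=(M_n)$ of finite dimensional modules, and $\Hom(M,N)$ is the ultraproduct of the spaces $\Hom_{H_n}(M_n,N_n)$. Kernels, cokernels, duals, and tensor products are computed termwise. Put $\cP(X)=(k_n[X_n])$, and let $\cT$ be the full subcategory of subquotients of the objects $\cP(X)$. This is a rigid abelian tensor category with $\End(\bone)=k$.

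\begin{proposition} \label{prop:Phi0}
There is a fully faithful tensor functor $\Phi_0 \colon \uPerm_k(G, \mu) \to \cT$ taking $\cC(X)$ to $\cP(X)$. The measure $\mu$ satisfies {\rm (Nil)}.
\end{proposition}

\begin{proof}
Both $\Hom(\cC(X), \cC(Y))$ and $\Hom(\cP(X), \cP(Y))$ have a basis indexed by the $G$-orbits on $Y \times X$, and we use these bases to identify them. This respects the tensor structures. For orbits $O_1 \subset Z \times Y$, $O_2 \subset Y \times X$, and $O_3 \subset Z \times X$, consider the map
\begin{displaymath}
\{ (z,y,x) \mid (z,y) \in O_1,\ (y,x) \in O_2,\ (z,x) \in O_3 \} \to O_3.
\end{displaymath}
The coefficient of $O_3$ in $O_1 \circ O_2$ is the measure of a fiber of this map in the first category, and the corresponding sequence of fiber sizes in the second. These agree by the definition of $\mu$. Finally, a nilpotent endomorphism in $\cT$ is represented by nilpotent matrices, and so has trace~0.
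\end{proof}

\subsection{Abelian envelopes}

Keep the above setting. Let $Z$ be a transitive $G$-set, and write $Z_n=H_n/H'_n$ for $n \gg 0$.

\begin{theorem} \label{thm:compare}
Suppose that $Z$ satisfies the following condition:
\begin{itemize}
\item[$(\ast)$] For each $G$-set $X$, the $H'_n$-module $k_n[X_n]$ is semi-simple for almost all $n$.
\end{itemize}
Then $\cT$ is pre-Tannakian with enough projectives, and it is semi-simple if $Z$ is a point. If moreover $\mu$ is quasi-regular then $\Phi_0$ extends to an equivalence $\Phi \colon \uRep_k(G, \mu) \to \cT$.
\end{theorem}

\begin{proof}
By $(\ast)$, if $M$ is an object of $\cT$ then $M_n$ is semi-simple over $H'_n$ for almost all $n$. Put $M^+=\cP(Z) \otimes M$. This object surjects onto $M$, and its $n$th term is the induction of $M_n \vert_{H'_n}$ to $H_n$. By Frobenius reciprocity, $\Hom(M^+,N)$ is the ultraproduct of the spaces $\Hom_{H'_n}(M_n,N_n)$. This is an exact functor of $N \in \cT$, so $M^+$ is projective. Thus $\cT$ has enough projectives, and if $Z$ is a point then every object is projective.

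If $M$ is a subquotient of $\cP(X)$ then $M_n$ is an $H'_n$-summand of $k_n[X_n]$ for almost all $n$. Inducing, we see that $M^+$ is a summand of $\cP(X)^+=\cP(Z \times X)$. Hence every object of $\cT$ is a quotient of some $\cP(Y)$ and, by duality, a subobject of one. It follows that $\Hom$ spaces have finite dimension. The exact functor $\Hom(M^+,-)$ is non-zero on every non-zero subquotient of $M$, so $M$ has length at most $\dim \Hom(M^+,M)$. This proves the first statement.

Now suppose that $\mu$ is quasi-regular. By Theorem~\ref{thm:abenv}, $\Phi_0$ extends to an exact tensor functor $\Phi$, and any two objects $M$ and $N$ of $\uRep_k(G, \mu)$ fit into exact sequences
\begin{displaymath}
\cC(X_1) \xrightarrow{a} \cC(X_0) \to M \to 0, \qquad
0 \to N \to \cC(Y_0) \xrightarrow{b} \cC(Y_1).
\end{displaymath}
Then $\Hom(M,N)$ is the space of maps $f \colon \cC(X_0) \to \cC(Y_0)$ with $fa=0$ and $bf=0$. Since $\Phi$ is exact and $\Phi_0$ is fully faithful, $\Hom(\Phi M, \Phi N)$ is the same space, so $\Phi$ is fully faithful. Every object of $\cT$ is the cokernel of a map $\cP(X_1) \to \cP(X_0)$, so $\Phi$ is essentially surjective.
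\end{proof}

\part{Examples} \label{part:ex}

\section{The classical groups: combinatorics} \label{s:comb}

\subsection{Set-up} \label{ss:setup}

We define a ring $\bK$ with an involution $a \mapsto \ol{a}$. In types $\Sp$ and $\bO$ it is $\bF$ with the identity, in type $\bU$ it is the quadratic extension of $\bF$ with its conjugation, and in type $\GL$ it is $\bF \times \bF$ with the exchange of factors. A \defn{form} on a $\bK$-module is a $\bK$-valued pairing, conjugate-linear in the first variable and linear in the second, that is alternating in type $\Sp$ and hermitian otherwise. A \defn{space} is a $\bK$-module with a form, possibly degenerate, and an \defn{embedding} is an injective linear map preserving forms. In type $\GL$, a space $A$ is the same as two $\bF$-vector spaces with a pairing $A_0 \times A_1 \to \bF$.

The hyperbolic plane $\HH$ is spanned by isotropic vectors $e$ and $f$ with $\ip{e}{f}=1$; in type $\GL$, this means $\HH_0=\bF e$ and $\HH_1=\bF f$. Put $\bV=\bigcup_r \HH^r$ and $G=\Aut(\bV)$. Write $\bV=\HH^r \perp \bV(r)$ and $G(r)=G(\HH^r)$, so that $(G(r), \bV(r)) \cong (G, \bV)$. For a finite space $A$, let $X(A)$ be the set of embeddings $A \to \bV$.

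We use the classification of forms and Witt's theorem \cite{Taylor}; in type $\GL$, both amount to choosing bases adapted to a linear map. They give the first fact below, which implies the second.
\begin{itemize}
\item[(W1)] If $E$ is a finite non-degenerate space that is large compared to $A$ then $\Aut(E)$ has exactly one orbit on the embeddings $A \to E$.
\item[(W2)] The $G$-set $X(A)$ is transitive. Hence if $A \subset B$ are finite spaces then every embedding $A \to \bV$ extends to $B$.
\end{itemize}
It follows that $G$ is oligomorphic, and that the $X(A)$ are the orbits on powers of $\bV$.

Two spaces can be \defn{glued} along a common subspace, by taking the pushout of modules and extending the two forms to it. Gluing many copies of $A+\bK v$ along $A$ and applying (W2), we obtain a third fact.
\begin{itemize}
\item[(W3)] If $A \subset \bV$ is a finite subspace then every $v \notin A$ has an infinite $G(A)$-orbit.
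\end{itemize}
In particular, $A$ is the fixed space of $G(A)$, so $X(A)$ determines $A$ up to isomorphism.

\subsection{Transitive sets and smooth approximation}

We first describe all $G$-sets.

\begin{proposition} \label{prop:trans}
Each transitive $G$-set has the form $X(A)/\Gamma$, for a finite space $A$ and a subgroup $\Gamma$ of $\Aut(A)$.
\end{proposition}

\begin{proof}
Let $U$ be an open subgroup, and choose a finite subspace $A \subset \bV$ of least cardinality with $G(A) \subset U$. It suffices to show that $U$ preserves $A$, for then $G/U=X(A)/\Gamma$, where $\Gamma$ is the image of $U$ in $\Aut(A)$. Let $B$ be a $U$-translate of $A$, and put $C=A \cap B$. The group $U$ contains $G(A)$ and $G(B)$. We show that it contains $G(C)$, which forces $B=A$.

Let $g \in G(C)$, and suppose first that $A \cap gA=C$. Glue a new copy $B'$ of $B$ to $A+gA$ along $C$, extending the forms by
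\begin{displaymath}
\ip{a}{b'} = \ip{ga}{b'} = \ip{a}{b} \qquad (a \in A,\ b \in B),
\end{displaymath}
where $b'$ is the copy of $b$. This is consistent because $g$ fixes $A \cap gA=C$ pointwise. By (W2), we may realize the glued space inside $\bV$, extending the inclusion of $A+gA$. The maps $a+b \mapsto a+b'$ and $a+b' \mapsto ga+b'$ are embeddings, so they are induced by elements $h_1$ and $h_2$ of $G$. We have
\begin{displaymath}
h_1 \in G(A), \qquad h_2 \in G(B')=h_1 G(B) h_1^{-1}, \qquad h_2^{-1} g \in G(A),
\end{displaymath}
and so $g \in U$. For general $g$, glue a new copy of $A$ to $A+gA$ along $C$. By (W2), this gives $h \in G(C)$ with $hA \cap (A+gA)=C$. The first case applies to both $h$ and $h^{-1}g$, so again $g \in U$.
\end{proof}

Let $E_n$ be as in \S \ref{ss:intro-interp}, and embed each $E_n$ into $\bV$. We regard $H_n=\Aut(E_n)$ as the subgroup of $G$ acting trivially on $E_n^{\perp}$. It commutes with $G(E_n)$.

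\begin{corollary} \label{cor:approx}
The functors $X \mapsto X_n=X^{G(E_n)}$ form a smooth approximation of $G$, and $X(A)_n$ is the set of embeddings $A \to E_n$.
\end{corollary}

\begin{proof}
Taking fixed points preserves disjoint unions and finite limits. If $G(E_n)$ fixes the class of $i \colon A \to \bV$ in $X=X(A)/\Gamma$ then it preserves the finite set $i(A)$, and so $i(A) \subset E_n$ by (W3). Thus $X_n$ is the set of embeddings $A \to E_n$ modulo $\Gamma$. This is finite, and it is transitive for $n \gg 0$ by (W1).
\end{proof}

Each $\cP(X)$ is a quotient of a finite sum of tensor powers of $\cP(\bV)=(k_n[E_n])$. The category $\cT$ of \S \ref{ss:ultra} is therefore the one defined in \S \ref{ss:intro-interp}.

\subsection{The Burnside ring}

The (relative) \defn{Burnside ring} $\BB$ has a $\bZ$-basis consisting of the classes $\lbb X(A) \rbb$, one for each isomorphism class of finite spaces. Its operations come from disjoint union and product. Put $R=\bZ[1/q]$, or $R=\bZ[1/2q]$ in type $\bO$.

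Let $z=\lbb \bV \rbb$, and in type $\GL$ let $z_i=\lbb \bV_i \rbb$ for $i=0,1$. For $b \in \bF$, let $y_b$ be the class of the set $\{ v \in \bV \mid \ip{v}{v}=b \}$ in types $\bU$ and $\bO$. In types $\Sp$ and $\GL$, let it be the class of the set of pairs $(v,w)$ with $\ip{v}{w}=b$, taken in $\bV \times \bV$ and $\bV_0 \times \bV_1$ respectively. Fixing a non-square $\pi \in \bF$ in type $\bO$, put
\begin{displaymath}
\gamma=y_0-y_1 \quad (\text{types } \GL, \Sp, \bU), \qquad
u=y_0-\frac{y_1+y_{\pi}}{2}, \quad u'=\frac{y_1-y_{\pi}}{2} \quad (\text{type } \bO).
\end{displaymath}

\begin{proposition} \label{prop:burnside}
The ring $\BB \otimes R$ is the polynomial ring $R[z_0,z_1,\gamma]$ in type $\GL$, the polynomial ring $R[z,\gamma]$ in types $\Sp$ and $\bU$, and $R[z,u,u']/(uu')$ in type $\bO$.
\end{proposition}

\begin{proof}
The ring $R'=R[e^{2 \pi i/p}]$ is free over $R$, so it suffices to prove the statement over $R'$. Fix a non-trivial additive character $\psi \colon \bF \to (R')^{\times}$.

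For a finite $\bK$-module $A$, let $Q(A)$ be the $\bF$-vector space of forms on $A$. For $\beta \in Q(A)$, let $Y_{\beta}$ be the set of linear maps $f \colon A \to \bV$ along which the form on $\bV$ pulls back to $\beta$. Sorting these maps by kernel, we see that $Y_{\beta}$ is the union of $X(A,\beta)$ and some sets $X(A')$ with $A'$ smaller than $A$. Hence the classes $\lbb Y_{\beta} \rbb$, one for each isomorphism class of pairs $(A,\beta)$, form a basis of $\BB$. For a linear functional $\lambda$ on $Q(A)$, define the \defn{Gauss sum}
\begin{displaymath}
\gamma(A,\lambda) = \sum_{\beta \in Q(A)} \psi(\lambda(\beta)) \, \lbb Y_{\beta} \rbb .
\end{displaymath}
The Fourier transform $R'[Q(A)^*] \to R'[Q(A)]$ is an isomorphism that is equivariant for the automorphisms of the module $A$, and so it induces an isomorphism on coinvariants. Thus the Gauss sums, one for each isomorphism class of pairs $(A,\lambda)$, form a basis of $\BB \otimes R'$. Moreover, $\gamma(A,\lambda)$ is the formal integral of $\psi(\lambda(f^* \ip{}{}))$ over $f \in \Hom_{\bK}(A,\bV)$, and so it takes direct sums of pairs to products. It follows that $\BB \otimes R'$ is the algebra of the monoid of isomorphism classes of pairs $(A,\lambda)$.

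A functional on $Q(A)$ is the same as a form of our type on the dual of $A$: in coordinates, pair two matrices by $\sum_{i<j} \beta_{ij} \lambda_{ij}$ in type $\Sp$, and by $\sum_{i,j} \beta_{ij} \lambda_{ij}$ otherwise. The classification of forms therefore describes the monoid. The degenerate indecomposable pairs have $A$ simple and $\lambda=0$, and give $z$ (or $z_0$ and $z_1$ in type $\GL$). The non-degenerate ones have $Q(A)=\bF$, and give
\begin{displaymath}
\gamma_a=\sum_{b \in \bF} \psi(ab) \, y_b \qquad (a \in \bF^{\times}).
\end{displaymath}
Outside type $\bO$, these pairs form one isomorphism class and the monoid is free. Here $y_b=y_1$ for $b \ne 0$, so $\gamma_a=\gamma$, and the result follows. In type $\bO$ there are two classes, $a=1$ and $a=\pi$, and the monoid has the single defining relation $\gamma_1^2=\gamma_{\pi}^2$. We have
\begin{equation} \label{eq:O}
\gamma_a=u+\chi(a) \fg u', \qquad \text{where} \quad \fg=\sum_{b \ne 0} \chi(b) \psi(b), \quad \fg^2=\chi(-1) q.
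\end{equation}
Since $2 \fg$ is a unit, we may replace $\gamma_1$ and $\gamma_{\pi}$ by $u$ and $u'$. The relation becomes $uu'=0$.
\end{proof}

Replacing $\bV$ by a finite non-degenerate space $E$, and classes by cardinalities, we obtain numbers $\gamma_a(E)$, $\gamma(E)$, and so on. The sum $\gamma_a(E)$ takes orthogonal sums to products. It equals $c$ on $\HH$, equals $-q$ on a hermitian line, and equals $\chi(ad) \fg$ on a quadratic line of discriminant $d$. Hence
\begin{equation} \label{eq:param}
\gamma(E)=t(E), \qquad \text{or} \qquad
(u(E),u'(E)) = \begin{cases} (t(E),0) & \text{if $\dim E$ is even,} \\ (0,t(E)) & \text{if $\dim E$ is odd.} \end{cases}
\end{equation}

\subsection{Measures}

We use the same letters for the images of the above elements in $\Theta(G) \otimes \bQ$.

\begin{theorem} \label{thm:measure}
The ring $\Theta(G) \otimes \bQ$ is the polynomial ring $\bQ[\gamma]$ in types $\GL$, $\Sp$, and $\bU$, and is $\bQ[u,u']/(uu')$ in type $\bO$.
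\end{theorem}

\begin{proof}
Identities may be checked after adjoining the $p$th roots of unity, so we use $\psi$ freely.

Each $\hat{G}$-set is a $G(r)$-set for some $r$. Apply Propositions~\ref{prop:trans} and~\ref{prop:burnside} to $(G(r), \bV(r))$, noting that $[X(A)]=\# \Gamma \cdot [X(A)/\Gamma]$. We find that $\Theta(G) \otimes \bQ$ is generated by the elements in Proposition~\ref{prop:burnside}, formed from the spaces $\bV(r)$ for $r \ge 0$. The decomposition $\bV=\HH^r \perp \bV(r)$ gives
\begin{equation} \label{eq:res}
\gamma_a(\bV) = \gamma_a(\HH^r) \, \gamma_a(\bV(r)) = c^r \gamma_a(\bV(r)),
\end{equation}
and likewise $z$ and the $z_i$ change by powers of $q$. Thus the generators with $r=0$ suffice.

Next consider the integral
\begin{displaymath}
I=\iint \psi(\ip{v}{w}) \, dw \, dv
\end{displaymath}
with respect to the universal measure. It is taken over $\bV \times \bV$, or over $\bV_0 \times \bV_1$ in type $\GL$, and in type $\bU$ we compose the form with the trace $\bK \to \bF$. If $v \ne 0$ then the level sets of $w \mapsto \ip{v}{w}$ are translates of one another, hence isomorphic $\hat{G}$-sets, and so the inner integral vanishes. Therefore $I=z$; in type $\GL$, we get $I=z_1$, and $I=z_0$ by symmetry. On the other hand, $I$ is the Gauss sum of a hyperbolic pair $(A,\lambda)$. Decomposing this pair, we find $I=\gamma$ in types $\GL$ and $\Sp$, $I=\gamma^2$ in type $\bU$, and $I=\gamma_1 \gamma_{-1}=u^2+qu'^2$ in type $\bO$. This eliminates the generators $z$ and $z_i$, so $\Theta(G) \otimes \bQ$ is a quotient of the stated ring.

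Finally, take $k_n=\bQ$ for all $n$. The parameter $t=(t(E_n))_n$ is then transcendental, since $\vert t(E_n) \vert \to \infty$. By \eqref{eq:param}, the ultraproduct measure sends $\gamma$ to $t$. In type $\bO$ it sends $(u,u')$ to $(t,0)$ or $(0,t)$, and both parities can be arranged. There are thus no further relations.
\end{proof}

\begin{remark}
The relative ring $\Theta(G; \bV)$ of \cite{classical} is defined using only orbits on powers of $\bV$. For this ring there is no need to divide by $\# \Gamma$, and the same proof shows that $\Theta(G; \bV) \otimes R$ is $R[\gamma]$ or $R[u,u']/(uu')$.
\end{remark}

For an element $t$ of a field of characteristic~0, let $\mu_t$ be the measure with $\gamma \mapsto t$. In type $\bO$, the \defn{even} and \defn{odd} measures $\mu_t$ send $(u,u')$ to $(t,0)$ and $(0,t)$ respectively; we fix a parity and omit it from the notation. Each value of $\mu_t$ is a polynomial in $t$ with rational coefficients. By \eqref{eq:param}, the ultraproduct measure with parameter $t$ is $\mu_t$. By \eqref{eq:res}, the restriction of $\mu_t$ to $G(r) \cong G$ is $\mu_{t/c^r}$.

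\begin{proposition} \label{prop:reg}
The measure $\mu_t$ is regular exactly when $t$ is non-singular. If $t \ne 0$ then $t/c^r$ is non-singular for $r \gg 0$, so $\mu_t$ is quasi-regular. The measure $\mu_0$ is not quasi-regular.
\end{proposition}

\begin{proof}
Every transitive $G$-set is a quotient of some $X(\HH^r)=G/G(r)$, and so its measure divides that of $X(\HH^r)$. Thus $\mu_t$ is regular if and only if $\mu_t(X(\HH^r)) \ne 0$ for all $r$.

To embed $\HH$ into a finite non-degenerate space $E$, we choose a non-zero isotropic vector (in $E_0$, for type $\GL$) and then a hyperbolic partner. These standard counts \cite{Taylor} show that there are $h(t(E))$ embeddings, where $h(t)$ is as follows:
\begin{displaymath}
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
\GL, \Sp & \bU & \bO \text{ even} & \bO \text{ odd} \\ \hline
(t-1) \cdot \dfrac{t}{q} &
\dfrac{(t-1)(t+q)}{q} \cdot \dfrac{t^2}{q^3} &
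\dfrac{(t-1)(t+q)}{q} \cdot \dfrac{t^2}{q^2} &
(t^2-1) \cdot \dfrac{t^2}{q}
\end{array}
\end{displaymath}
Passing to the orthogonal complement of $\HH$ divides $t(E)$ by $c$. Hence
\begin{displaymath}
\mu_t(X(\HH^r)) = h(t) \, h(t/c) \cdots h(t/c^{r-1})
\end{displaymath}
holds for ultraproduct measures. These include one with $t$ transcendental, so the formula holds for all $t$. As $r$ varies, the roots of the right side are exactly the singular values, which proves the first statement. The second holds because singular values are integers, and the third because $\mu_0$ restricts to $\mu_0$ on every $G(r)$.
\end{proof}

\subsection{Ultraproduct measures}

We now show that every non-zero parameter occurs.

\begin{proposition} \label{prop:realize}
Let $t$ be a non-zero element of a field of characteristic~0. There are spaces $E_n$ (of either prescribed parity, in type $\bO$) and algebraically closed fields $k_n$ whose parameter $\tau$ admits an isomorphism $\bQ(t) \to \bQ(\tau)$ taking $t$ to $\tau$.
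\end{proposition}

\begin{proof}
We take $E_n=\HH^{m_n}$, adding a line of discriminant~1 in the odd orthogonal case, so that $t(E_n)=c^{m_n}$. If $t$ is transcendental, take $m_n=n$ and $k_n=\ol{\bQ}$. Otherwise, let $f \in \bZ[x]$ be irreducible with $f(t)=0$, and note that $f(0) \ne 0$. It suffices to find, for each $n$, an integer $m_n>n$ and a prime $\ell_n>n$ dividing $f(c^{m_n})$. Indeed, with $k_n=\ol{\bF}_{\ell_n}$ the ultraproduct then has characteristic~0 and $f(\tau)=0$.

Choose $m>n$ such that $a=f(c^m)$ is non-zero and $c^m$ has larger $p$-adic valuation than $f(0)$. Let $N$ be the prime-to-$p$ part of $\vert a \vert \cdot n!$. There are infinitely many $m' \ge m$ with $c^{m'} \equiv c^m \pmod{N}$. For these, $f(c^{m'})$ and $a$ have the same $\ell$-adic valuation for every prime $\ell \le n$: for $\ell \ne p$ this follows from the congruence, and for $\ell=p$ both have the valuation of $f(0)$. Since $\vert f(c^{m'}) \vert \to \infty$, some $f(c^{m'})$ has a prime factor greater than $n$.
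\end{proof}

\begin{corollary} \label{cor:nil}
If $t \ne 0$ then $\mu_t$ satisfies {\rm (Nil)}.
\end{corollary}

\begin{proof}
The entries of a nilpotent invariant matrix, together with $t$, generate a finitely generated field. The ultraproduct field in Proposition~\ref{prop:realize} is algebraically closed and uncountable, so our field embeds into it with $t \mapsto \tau$. The matrix becomes a nilpotent matrix for the ultraproduct measure $\mu_{\tau}$, and so has trace~0 by Proposition~\ref{prop:Phi0}.
\end{proof}

This completes the proof of Theorem~\ref{mainthm}(a,b).

\section{The classical groups: representations} \label{s:rep}

\subsection{Anti-isometries}

Let $E$ be a finite non-degenerate space. An \defn{anti-isometry} of $E$ is a conjugate-linear bijection $\sigma \colon E \to E$ satisfying $\ip{\sigma v}{\sigma w}=\ip{w}{v}$. In type $\GL$, the following proposition says that a matrix is conjugate to its transpose.

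\begin{proposition} \label{prop:mvw}
For each $g \in \Aut(E)$ there is an anti-isometry $\sigma$ with $\sigma g \sigma^{-1}=g^{-1}$.
\end{proposition}

\begin{proof}
Let $\Lambda=\bK[x,x^{-1}]$, a principal ideal ring, and extend the involution to it by $\ol{x}=x^{-1}$. Letting $x$ act by $g$ makes $E$ a $\Lambda$-module with $\ip{av}{w}=\ip{v}{\ol{a} w}$. We seek an anti-isometry satisfying $\sigma(av)=\ol{a} \sigma(v)$ for all $a \in \Lambda$. The orthogonal complement of a non-degenerate submodule is again one. By induction, it therefore suffices to construct $\sigma$ on some non-zero non-degenerate submodule.

\textit{Case 1: some $\Lambda v \ne 0$ is non-degenerate.} For $a,b \in \Lambda$ we have
\begin{equation} \label{eq:cyclic}
\ip{\ol{a} v}{\ol{b} v} = \ip{bv}{av}.
\end{equation}
This shows that $av=0$ implies $\ol{a} v=0$, and that $\sigma(av)=\ol{a} v$ is an anti-isometry of $\Lambda v$.

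\textit{Case 2: every non-zero cyclic submodule is degenerate.} Let $E_{\fm} \ne 0$ be a primary component of $E$, and let $e$ be minimal with $\fm^e E_{\fm}=0$. This component is orthogonal to all components other than $E_{\ol{\fm}}$, so it pairs perfectly with $E_{\ol{\fm}}$, and $\ol{\fm}^e E_{\ol{\fm}}=0$. Choose $v \in E_{\fm}$ and $w \in E_{\ol{\fm}}$ with $\ip{\fm^{e-1} v}{w} \ne 0$. The modules $\Lambda v \cong \Lambda/\fm^e$ and $\Lambda w \cong \Lambda/\ol{\fm}^e$ have simple socles. Neither socle is orthogonal to the other module, so the two modules pair perfectly. Each module is degenerate, and hence orthogonal to its own socle. It follows that the radical of the form on the external direct sum $\Lambda v \oplus \Lambda w$ meets the socle trivially, and so vanishes. Thus $S=\Lambda v+\Lambda w$ is a direct sum and is non-degenerate. If $\fm \ne \ol{\fm}$ then $S$ would be cyclic, so $\fm=\ol{\fm}$.

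The map $av \mapsto \ip{aw}{v}$ is now a well-defined conjugate-linear functional on $\Lambda v$. By perfectness, there is $s \in \Lambda$ such that
\begin{equation} \label{eq:s}
\ip{av}{sw} = \ip{aw}{v} \qquad \text{for all } a \in \Lambda.
\end{equation}
Using \eqref{eq:s} with its arguments exchanged, and then with $\ol{a} s$ in place of $a$, we find
\begin{displaymath}
\ip{v}{aw} = \ip{sw}{av} = \ip{\ol{a} s w}{v} = \ip{\ol{a} s v}{sw} = \ip{v}{a \ol{s} s w}.
\end{displaymath}
Hence $\ol{s} s w=w$. Define $\sigma(av+bw)=\ol{a} v+\ol{b} s w$. This reverses the form on $\Lambda v$ by \eqref{eq:cyclic}, on $\Lambda w$ by \eqref{eq:cyclic} and $\ol{s} s w=w$, and between $\Lambda v$ and $\Lambda w$ by \eqref{eq:s}. It is injective since $S$ is non-degenerate, and so it is the required anti-isometry of $S$.
\end{proof}

\subsection{Semi-simplicity}

We obtain a result about a single finite classical group.

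\begin{theorem} \label{thm:ss}
Let $k$ be any field, and let $d \ge 0$. If each orbit of $H=\Aut(E)$ on $E^{2d}$ has non-zero cardinality in $k$ then $k[E^d]$ is a semi-simple $H$-module.
\end{theorem}

\begin{proof}
Fix one anti-isometry $\sigma$, and let $\theta(g)=\sigma g \sigma^{-1}$, an automorphism of $H$. Any two anti-isometries differ by an element of $H$, so $\theta(g)$ is conjugate to $g^{-1}$ by Proposition~\ref{prop:mvw}. Now apply Proposition~\ref{prop:ss} to $X=E^d$, with $\sigma$ acting diagonally.
\end{proof}

\begin{example}
Let $E=\bF^{2m}$ be symplectic, with $m \ge 2d$. Each orbit on $E^{2d}$ is a quotient of the set of embeddings $\HH^{2d} \to E$. Thus $k[E]^{\otimes d}$ is a semi-simple representation of $\Sp_{2m}(\bF)$ whenever $q \prod_{i=0}^{2d-1} (q^{2(m-i)}-1)$ is non-zero in $k$.
\end{example}

\subsection{Ultraproduct categories}

It remains to assemble the pieces.

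\begin{proof}[Proof of Theorem~\ref{mainthm}(c,d)]
Let $t \ne 0$ be the parameter of $\cT$. The ultraproduct measure is $\mu_t$, which is quasi-regular by Proposition~\ref{prop:reg}. Choose $r$ such that $t/c^r$ is non-singular, taking $r=0$ if $t$ is non-singular. For $n \gg 0$, write $E_n=\HH^r \perp E'_n$ and put $H'_n=\Aut(E'_n)$. The $G$-set $Z=X(\HH^r)$ then satisfies $Z_n=H_n/H'_n$. We verify condition $(\ast)$ of Theorem~\ref{thm:compare}.

The spaces $E'_n$ define a second smooth approximation of $G$, whose ultraproduct measure $\mu_{t/c^r}$ is regular. Fix $d$. For $n \gg 0$, the $H'_n$-orbits on $(E'_n)^{2d}$ correspond to the finitely many $G$-orbits on $\bV^{2d}$, and their cardinalities represent the measures of those orbits. For almost all $n$, all of these cardinalities are therefore non-zero in $k_n$, and so $k_n[(E'_n)^d]$ is a semi-simple $H'_n$-module by Theorem~\ref{thm:ss}. The same is true of $k_n[E_n^d]$, since the $H'_n$-set $E_n^d$ is a disjoint union of copies of $(E'_n)^d$. Each $\cP(X)$ is a quotient of a finite sum of objects $\cP(\bV^d)$, so $(\ast)$ holds.

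Theorem~\ref{thm:compare} now gives the equivalence $\Phi$. It also shows that $\cT$ is pre-Tannakian with enough projectives, and semi-simple if $t$ is non-singular. If $t$ is singular then $\mu_t(X)=0$ for some transitive $X$. Every composition $\bone \to \cP(X) \to \bone$ then vanishes, so the surjection $\cP(X) \to \bone$ does not split. The last sentence of (c) is Proposition~\ref{prop:realize}.
\end{proof}

\end{document}
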